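\documentclass[a4paper,twoside,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}

\newcommand{\DC}{\mathrm{DC}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\Whard}{\mathsf{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{On the Cost of Degrading a Channel with an Arbitrary Input Alphabet Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

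\begin{abstract}
Polar code construction algorithms repeatedly degrade a channel with $q$ input letters to one with at most $L$ output letters. We determine the worst-case drop in mutual information that this causes. As $q$ grows, the drop is asymptotic to $-\ln(1-u)-u$, where $u=L^{-1/(q-1)}$, uniformly over all $L\geq 2$. More precisely, for every $q$ and every target drop, we find the required $L$ up to a factor polynomial in $q$. Earlier bounds left a factor exponential in $q$. The same formula gives the Kullback--Leibler covering number of the probability simplex. For each fixed $q$, we also identify the exact constant in the power law $L^{-2/(q-1)}$.
\end{abstract}

\section{Introduction}
Polar codes \cite{Arikan} achieve the symmetric capacity of a discrete memoryless channel, for binary as well as larger input alphabets \cite{STA}. To construct one, we must evaluate synthesized channels whose output alphabets are far too large to store. The standard remedy \cite{TalVardy} is to replace each channel along the way by a degraded channel with at most $L$ output letters. Each replacement loses mutual information, and hence code rate.

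Tal \cite{Tal} called the worst-case loss of one replacement the \emph{degrading cost}. He showed that for $q$ input letters it is at least about $\frac{e}{4\pi(q-1)}L^{-2/(q-1)}$, and observed that this bound cannot be tight. Kartowsky and Tal \cite{KartowskyTal} proved that the power of $L$ is correct. The dependence on $q$ has since been narrowed by work on quantizing and covering the probability simplex in Kullback--Leibler divergence \cite{ATP,Tang,CLMQZ}. To our knowledge, these works locate the cost at best up to a constant factor. Such a factor matters here: a factor of $c$ in the cost is a factor of $c^{(q-1)/2}$ in the required $L$.

In this paper, we remove this exponential uncertainty. We define a symmetric channel whose output letters are weighted by the normalized maximum likelihood distribution, and bound from below the cost of degrading it. We then show that no channel is substantially harder. The quantizer which proves this is drawn at random, using a stable law whose moments match the weights of the hard channel.

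Section~\ref{sec:notation} sets up the problem, reviews the known bounds, and states our results. Section~\ref{sec:implications} discusses code construction. Section~\ref{sec:lemmas} collects preliminary lemmas. Section~\ref{sec:bounding} proves the main theorem, and Section~\ref{sec:fixed} treats fixed $q$.

\section{Notation and problem statement}
\label{sec:notation}
Let $\calX=\{1,\ldots,q\}$ with $q\geq2$, and write $d=q-1$. Logarithms are natural, and $0^0=1$. The simplex of probability vectors on $\calX$ is denoted $\calP$. For $\bfp,\bfr\in\calP$, let $D(\bfp\|\bfr)=\sum_x p_x\ln(p_x/r_x)$. The norm $\|\cdot\|$ is Euclidean, and $\sqrt{\bfp}$ is taken entrywise.

Channels have input alphabet $\calX$ and finite output alphabets. Given an input distribution $P_X$, let $I(W)$ be the mutual information across the channel $W$. We write $Q\prec W$ if $Q$ is obtained by passing the output of $W$ through another channel. Following \cite{Tal}, the degrading cost is
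\[
\DC(q,L)\triangleq\sup_{W,P_X}\ \min_{\substack{Q\prec W\\ |\mathrm{out}(Q)|\leq L}}\big(I(W)-I(Q)\big)\;,
\]
where $\mathrm{out}(Q)$ is the output alphabet of $Q$. For $\epsilon>0$, let $L^*(q,\epsilon)$ be the least $L$ for which $\DC(q,L)\leq\epsilon$. Let $N(q,\epsilon)$ be the \emph{covering number}: the least size of a set $\calC\subseteq\calP$ such that every $\bfp\in\calP$ has $D(\bfp\|\bfr)\leq\epsilon$ for some $\bfr\in\calC$.

The main theorem of \cite{Tal} is
\begin{equation}
\label{eq:tal}
\DC(q,L)\geq\frac{d}{2(d+2)}\,(\sigma_d\, d!)^{-2/d}\,L^{-2/d}\;,
\end{equation}
where $\sigma_d$ is the volume of the unit ball in $\reals^d$. In the other direction, \cite{KartowskyTal} gives $\DC(q,L)\leq\nu(q)L^{-2/d}$ for $L\geq2q$, with $\nu(q)\approx16\pi e q^3$. Adler, Tang, and Polyanskiy \cite{ATP} proved non-asymptotic bounds on the mean divergence incurred in quantizing a symmetric Dirichlet vector. By Claim~\ref{cl:quantization} below, their lower bounds apply to $\DC$. Tang \cite{Tang} bounded $N(q,\epsilon)$ in several ranges of $\epsilon$. Compton, Lugosi, Mourtada, Qian, and Zhivotovskiy \cite[Proposition~2]{CLMQZ} recently sharpened her upper bound for $\epsilon$ below an absolute constant. Their method uses ratio covers, whose size is exponential in $q$.

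Our results are expressed through the function
\[
\psi(u)\triangleq-\ln(1-u)-u=\frac{u^2}{2}+\frac{u^3}{3}+\cdots\;,\qquad 0<u<1\;.
\]
It increases from $0$ to $\infty$. Denote its inverse by $u(\epsilon)$, and put
\[
K(\epsilon)\triangleq u(\epsilon)^{-(q-1)}\;.
\]
The following is the main result.

\begin{theo}
\label{theo:main}
For all $q\geq2$ and $L\geq1$,
\begin{equation}
\label{eq:lower}
\DC(q,L)>\psi\Big((2L)^{-\frac{1}{q-1}}\Big)>\frac12\,(2L)^{-\frac{2}{q-1}}\;.
\end{equation}
The bound holds already for an explicit symmetric channel with uniform input. Moreover, there is an absolute constant $C$ such that for all $q\geq2$ and $\epsilon>0$,
\begin{equation}
\label{eq:main}
\tfrac12\,K(\epsilon)<L^*(q,\epsilon)\leq N(q,\epsilon)\leq C\,q^3(\ln q)^2\,K(\epsilon)\;.
\end{equation}
\end{theo}

The unit ball contains the cross-polytope, so $\sigma_d\,d!\geq2^d$, and the constant in (\ref{eq:tal}) is below $1/8$. Hence (\ref{eq:lower}) improves on (\ref{eq:tal}) for every $q$ and $L$. For large $q$, no further improvement is possible in the leading order.

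\begin{coro}
\label{coro:uniform}
As $q\to\infty$, uniformly over all $L\geq2$,
\[
\DC(q,L)=\left(1+O\Big(\frac{\ln\ln q}{\ln q}\Big)\right)\psi\Big(L^{-\frac{1}{q-1}}\Big)\;.
\]
\end{coro}

For example, with $b>0$ bits of output label per input letter, $\DC(q,\lceil2^{bq}\rceil)$ tends to $-\ln(1-2^{-b})-2^{-b}$.

For fixed $q$, the leading term involves Zador's constant. Let $e_j$ be the least mean squared distance from a uniform point of $[0,1]^d$ to a set of $j$ points. By \cite[Theorem~6.2]{GrafLuschgy},
\begin{equation}
\label{eq:zador}
c_d\triangleq\lim_{j\to\infty}j^{2/d}e_j=\inf_{j\geq1}j^{2/d}e_j\in(0,\infty)\;.
\end{equation}

\begin{theo}
\label{theo:fixed}
For every $q\geq2$,
\[
\lim_{L\to\infty}L^{\frac{2}{q-1}}\,\DC(q,L)=\kappa_q\triangleq\frac{c_{q-1}}{2}\left(\frac{\pi^{q/2}}{\Gamma(q/2)}\right)^{\frac{2}{q-1}}.
\]
\end{theo}

The values $c_1=1/12$ and $c_2=5/(18\sqrt3)$ \cite{Newman} give $\kappa_2=\pi^2/24$ and $\kappa_3=5\pi/(18\sqrt3)\approx0.504$. The corresponding constants in (\ref{eq:tal}) are $1/24$ and $1/(8\pi)\approx0.040$. Theorem~\ref{theo:main} shows that $\kappa_q\to1/2$.

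The closest precedent for Theorem~\ref{theo:fixed} is the Zador theorem for Bregman divergences of Boutoille and Pag\`es \cite{BoutoillePages}, which concerns one fixed distribution. The lower half of Theorem~\ref{theo:fixed} is a statement of that kind. The new part is the upper half, where the distribution may change with $L$ and may concentrate on the boundary of $\calP$.

\section{Implications for code construction}
\label{sec:implications}
Consider an algorithm which first degrades the underlying channel $W$ to a channel $Q$ with at most $L$ output letters, and from then on works with $Q$ alone. As explained in \cite{Tal}, this describes the usual constructions of polar codes, as well as density evolution for LDPC codes with degrading quantization. Such an algorithm cannot certify an asymptotic rate above $I(Q)$.

By Theorem~\ref{theo:main}, coming within $\epsilon$ of capacity on every symmetric channel requires $L>K(\epsilon)/2$. For $q=16$ and $\epsilon=10^{-5}$, this gives $L>8\cdot10^{34}$, compared with the figure of about $10^{23}$ in \cite{Tal}. The theorem also applies to coarse targets. For $q=256$ and $\epsilon=0.1$, it gives $L>10^{105}$, while (\ref{eq:tal}) imposes no restriction.

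Conversely, the bound on $N(q,\epsilon)$ provides one list of posterior vectors which serves all channels and all input distributions. Thus, in the worst case, tailoring the quantizer to the channel saves at most a polynomial factor in $L$. This is an existence statement, and we do not claim an efficient algorithm.

\section{Preliminary lemmas}
\label{sec:lemmas}
We first restate degrading as quantization of posterior vectors. For a Borel probability measure $\mu$ on $\calP$, define
\[
\loss(\mu,L)\triangleq\inf_{|\calC|\leq L}\int\min_{\bfr\in\calC}D(\bfp\|\bfr)\dd\mu(\bfp)\;,
\]
where the \emph{codebook} $\calC$ is a subset of $\calP$. The following is standard; see \cite{BMDG}.

\begin{claim}
\label{cl:quantization}
Let $\mu$ be the law of the posterior vector $P_{X|Y}$ of a channel $W$. The least drop in mutual information in degrading $W$ to $L$ letters is $\loss(\mu,L)$. Moreover, $\DC(q,L)=\sup_\mu\loss(\mu,L)$, over all Borel probability measures. In particular, $L^*(q,\epsilon)\leq N(q,\epsilon)$.
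\end{claim}
\begin{IEEEproof}
If $Z$ is the output of $Q\prec W$, then $I(W)-I(Q)=\E D(P_{X|Y}\|P_{X|Z})$, which is at least $\loss(\mu,L)$. Conversely, given $\calC$, let $Z\in\calC$ be a best codeword for $P_{X|Y}$. Then
\[
\E D(P_{X|Y}\|Z)=\E D(P_{X|Y}\|P_{X|Z})+\E D(P_{X|Z}\|Z)\geq I(W)-I(Q)\;.
\]
Every finitely supported $\mu$ comes from a channel, through the joint distribution $P(x,\bfp)=\mu(\bfp)p_x$.

For a general $\mu$, partition $\calP$ into finitely many small cells. Let $\bfp\sim\mu$, and let $\bar\bfp$, with law $\bar\mu$, be its conditional mean given its cell. If $\bfr$ depends only on the cell, then $\E D(\bfp\|\bfr)=\E D(\bfp\|\bar\bfp)+\E D(\bar\bfp\|\bfr)$. Hence $\loss(\mu,L)\leq\loss(\bar\mu,L)+\E H(\bar\bfp)-\E H(\bfp)$, where $H$ is entropy. The difference of entropies tends to $0$ with the cell diameters, by uniform continuity.
\end{IEEEproof}

The power series of $\psi$ gives $\psi(u)\geq u^2/2$, and $\psi(\sqrt\theta\,u)\leq\theta\psi(u)$ for $0<\theta\leq1$. Since also $\psi(1/\sqrt2)<1$, we get
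\begin{equation}
\label{eq:uFacts}
K(\theta\epsilon)\leq\theta^{-d/2}K(\epsilon)\;,\qquad u(\epsilon)\leq\sqrt{2\epsilon}\;,\qquad u(\lambda)\geq\sqrt{\lambda/2}\quad(0<\lambda\leq1)\;.
\end{equation}

Both sides of Theorem~\ref{theo:main} rest on the Shtarkov sum \cite{Shtarkov}. For an integer $n\geq1$, it is
\begin{equation}
\label{eq:shtarkov}
S_n\triangleq\sum_{\bfk}\binom{n}{\bfk}\prod_{x}\Big(\frac{k_x}{n}\Big)^{k_x}\;,
\end{equation}
where $\bfk$ ranges over the vectors of $q$ non-negative integers with sum $n$, and $\binom{n}{\bfk}$ is the multinomial coefficient. Set $S_0=1$. The asymptotics of $S_n$ for large alphabets are known \cite{SzpankowskiWeinberger}. We need bounds valid for all $n$ and $q$, and derive them from a formula of Mononen and Myllym\"aki \cite{MononenMyllymaki}, written here as an expectation.

\begin{lemm}
\label{lemm:gamma}
Let $G$ have the Gamma distribution with shape $d$ and scale $1$. Then $S_n=\E(1+G/n)^n$ for all integers $n\geq1$.
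\end{lemm}
\begin{IEEEproof}
Let $t=t(z)$ be the power series solving $t=ze^t$. Lagrange inversion states that $[z^n]\,F(t)/(1-t)=[t^n]\,F(t)e^{nt}$. Taking $F=1$ gives $\sum_k k^kz^k/k!=1/(1-t)$. By (\ref{eq:shtarkov}), $n^nS_n/n!$ is the coefficient of $z^n$ in the $q$th power of this series. Taking $F=(1-t)^{-d}$ therefore gives
\[
S_n=\frac{n!}{n^n}\sum_{j=0}^n\binom{j+d-1}{j}\frac{n^{n-j}}{(n-j)!}=\sum_{j=0}^n\binom{n}{j}\frac{d(d+1)\cdots(d+j-1)}{n^j}\;.
\]
The last numerator is $\E G^j$.
\end{IEEEproof}

\begin{lemm}
\label{lemm:Sbounds}
For all integers $n\geq0$ and all $\lambda>0$,
\begin{equation}
\label{eq:Supper}
S_n\leq e^{n\lambda}K(\lambda)\;.
\end{equation}
If $n\geq1$ and $v\in(0,1)$ solves $nv^2=d(1-v)$, then
\begin{equation}
\label{eq:Slower}
S_n\geq e^{-1/2}\,v^{-d}\,e^{n\psi(v)}\;.
\end{equation}
\end{lemm}
\begin{IEEEproof}
The case $n=0$ is clear. Let $u=u(\lambda)$. Applying $\ln z\leq z-1$ to $z=(1+t)(1-u)$ gives $\ln(1+t)\leq(1-u)t+\lambda$. Hence $S_n\leq e^{n\lambda}\,\E e^{(1-u)G}=e^{n\lambda}u^{-d}$.

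For (\ref{eq:Slower}), rescale the Gamma integral by $v$, and put $y=v(G/d-1)\geq-v$. The choice of $v$ gives $1+G/(vn)=(1+y)/(1-v)$ and $(1-v)G/v=n(y+v)$. Thus,
\[
S_n=v^{-d}\,\E\Big[\Big(1+\frac{G}{vn}\Big)^ne^{-(1-v)G/v}\Big]=v^{-d}e^{n\psi(v)}\,\E\, e^{-n(y-\ln(1+y))}\;.
\]
For $y\geq-v$ we have $y-\ln(1+y)=\int_0^y\frac{t}{1+t}\dd t\leq\frac{y^2}{2(1-v)}$. Also, $\E y^2=v^2/d$. By Jensen's inequality, the last expectation in the display is at least $\exp\big(-\frac{nv^2}{2d(1-v)}\big)=e^{-1/2}$.
\end{IEEEproof}

Next, we introduce the stable law. A totally skewed $1$-stable variable $\xi$ of scale $\pi/2$ satisfies $\E e^{-s\xi}=e^{s\ln s}$ for $s\geq0$ \cite[Proposition~1.2.12]{SamorodnitskyTaqqu}. So $U=-\xi-1$ satisfies
\begin{equation}
\label{eq:moments}
\E e^{sU}=M(s)\triangleq s^se^{-s}\;,\qquad s\geq0\;.
\end{equation}
For $s>0$, let $\E^{(s)}$ denote expectation under the law of $U$ tilted by $e^{sU}/M(s)$. Differentiating $\ln M$ shows that under this law $U$ has mean $\ln s$ and variance $1/s$. The next lemma is an instance of the covariance identities for infinitely divisible laws \cite{HPS}.

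\begin{lemm}
\label{lemm:covariance}
For $s>0$ and bounded Lipschitz $f\colon\reals\to\reals$,
\[
\E^{(s)}\big[(U-\ln s)f(U)\big]=\E^{(s)}\int_0^\infty\big(f(U)-f(U-y)\big)\,e^{-sy}\,\frac{\mathrm{d}y}{y}\;.
\]
\end{lemm}
\begin{IEEEproof}
By analytic continuation, (\ref{eq:moments}) holds for $\mathrm{Re}\,s>0$. For $f(z)=e^{itz}$, both sides then equal $\frac{M(s+it)}{M(s)}\ln\frac{s+it}{s}$. On the right, this uses Frullani's integral
\begin{equation}
\label{eq:frullani}
\int_0^\infty\big(e^{-\alpha y}-e^{-\beta y}\big)\frac{\mathrm{d}y}{y}=\ln\frac{\beta}{\alpha}\;,\qquad \mathrm{Re}\,\alpha,\ \mathrm{Re}\,\beta>0\;.
\end{equation}
Fourier inversion extends the identity to smooth compactly supported $f$. A bounded Lipschitz function is a pointwise limit of such functions with uniformly bounded values and Lipschitz constants. Dominated convergence completes the proof.
\end{IEEEproof}

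\section{Bounding the degrading cost}
\label{sec:bounding}
We define the hard channel first. We then build a measure on $\calP$ which gives mass at least $1$ to every divergence ball of radius $\epsilon$, bound its total mass, and sample a codebook from it.

\subsection{The channel $\Whard_n$}
Fix an integer $n\geq1$. The output letters of $\Whard_n$ are the vectors $\bfk$ appearing in (\ref{eq:shtarkov}). Define
\[
\mu_n(\bfk)=\frac{1}{S_n}\binom{n}{\bfk}\prod_x\Big(\frac{k_x}{n}\Big)^{k_x}\;,\qquad \Whard_n(\bfk|x)=\frac{q\,k_x}{n}\,\mu_n(\bfk)\;.
\]
The channel of \cite{Tal} has the same form, with the uniform distribution in place of $\mu_n$.

Since $\mu_n$ is invariant under permuting coordinates, $\sum_{\bfk}\mu_n(\bfk)k_x=n/q$, and so $\Whard_n$ is a channel. Grouping the output letters into permutation orbits shows that it is symmetric in the sense of \cite[page 94]{Gallager}. Under the uniform input, the letter $\bfk$ has probability $\mu_n(\bfk)$ and posterior vector $\bfk/n$.

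The following lemma is an average-case analogue of the familiar bound on coding redundancy in terms of covering numbers \cite{YangBarron}.

\begin{lemm}
\label{lemm:hard}
Under the uniform input, every $Q\prec\Whard_n$ with at most $L$ output letters satisfies
\[
I(\Whard_n)-I(Q)\geq\frac1n\ln\frac{S_n}{L}\;.
\]
\end{lemm}
\begin{IEEEproof}
Let $\bfk\sim\mu_n$. For every $\bfr\in\calP$,
\[
\E\,e^{-nD(\bfk/n\|\bfr)}=\frac{1}{S_n}\sum_{\bfk}\binom{n}{\bfk}\prod_xr_x^{k_x}=\frac{1}{S_n}\;.
\]
If $|\calC|\leq L$, Jensen's inequality gives
\[
\exp\Big(-n\,\E\min_{\bfr\in\calC}D(\bfk/n\|\bfr)\Big)\leq\sum_{\bfr\in\calC}\E\,e^{-nD(\bfk/n\|\bfr)}\leq\frac{L}{S_n}\;.
\]
Now apply Claim~\ref{cl:quantization}.
\end{IEEEproof}

\begin{lemm}
\label{lemm:choiceOfn}
Let $L\geq1$, $u=(2L)^{-1/d}$, and $\epsilon=\psi(u)$. Let $n$ be an integer nearest to $t_0=d(1-u)/u^2$. Then $n\geq1$ and $S_n>Le^{n\epsilon}$.
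\end{lemm}
\begin{IEEEproof}
First, $t_0\geq d(1-u)/u\geq d\ln(1/u)=\ln(2L)\geq\ln2>1/2$, so $n\geq1$. For real $t>0$, let $v=v(t)\in(0,1)$ solve $tv^2=d(1-v)$, and define
\[
g(t)=-d\ln v+t\big(\psi(v)-\epsilon\big)\;.
\]
The partial derivative of this expression in $v$ is $-d/v+tv/(1-v)=0$. Hence
\[
g'(t)=\psi(v)-\epsilon\;,\qquad g''(t)=-\frac{v^2}{t(2-v)}\geq-\frac1t\;.
\]
As $v(t_0)=u$, we have $g(t_0)=\ln(2L)$ and $g'(t_0)=0$. Therefore,
\[
g(n)\geq\ln(2L)-\frac{(n-t_0)^2}{2\min(n,t_0)}\geq\ln(2L)-\frac18\;.
\]
The last step is immediate for $t_0\geq1$. For $t_0<1$, it follows from $(1-\ln2)^2/(2\ln2)<1/8$. By (\ref{eq:Slower}), $\ln S_n-n\epsilon\geq g(n)-\frac12\geq\ln(2L)-\frac58>\ln L$.
\end{IEEEproof}

\subsection{A fractional cover}
Let $(U_x)_{x\in\calX}$ be independent copies of $U$, and put
\[
T=\sum_xe^{U_x}\;,\qquad \bfR=\big(e^{U_x}/T\big)_{x\in\calX}\in\calP\;.
\]
For integer $n$, the multinomial theorem and (\ref{eq:moments}) give
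\begin{equation}
\label{eq:realS}
S_n=\E T^n/M(n)\;.
\end{equation}
We use (\ref{eq:realS}) to define $S_n$ for all real $n\geq0$. In this subsection and the next, $n$ is real.

We remark that for integer $n$, the law of $\bfR$ weighted by $T^n$ is a prior whose multinomial mixture is exactly $\mu_n$. Mixture representations of normalized maximum likelihood, with possibly signed priors, were studied by Barron, Roos, and Watanabe \cite{BRW}.

Fix $\epsilon>0$, and set
\[
\eta=\frac{1}{2q}\;,\qquad\theta=1-\eta\;,\qquad w(n)=\epsilon+\ln\Big(1+\frac{q}{\eta n}\Big)\;.
\]
Define a measure on $\calP$ by
\begin{equation}
\label{eq:Lambda}
\Lambda_\epsilon(A)\triangleq\int_0^\infty w(n)\,e^{-\theta n\epsilon}\,\frac{\E\big[T^n\,\ind\{\bfR\in A\}\big]}{M(n)}\dd n\;.
\end{equation}

The next lemma is the heart of the upper bound. Informally, we tilt the law of $\bfR$ more and more strongly toward $\bfp$. At some stage $\bfR$ must enter the ball of radius $\epsilon$ around $\bfp$, and the rate at which it can do so is bounded by the integrand of (\ref{eq:Lambda}).

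\begin{lemm}
\label{lemm:fractional}
For every $\bfp\in\calP$ with positive entries, $\Lambda_\epsilon\{\bfr:D(\bfp\|\bfr)<\epsilon\}\geq1$.
\end{lemm}
\begin{IEEEproof}
Put $V=\sum_xp_x(U_x-\ln p_x)$ and $D=D(\bfp\|\bfR)=\ln T-V$. By (\ref{eq:moments}),
\[
\E e^{nV}=\prod_xM(np_x)\,p_x^{-np_x}=M(n)\;.
\]
Let $\E_n$ denote expectation under the law tilted by $e^{nV}/M(n)$. Under this law the $U_x$ are independent, and $U_x$ is tilted with parameter $s_x=np_x$. Define
\[
\phi_n(z)=\max\big(0,\;1-e^{-\theta n(\epsilon-z)}\big)\;,\qquad F(n)=\E_n\,\phi_n(D)\;.
\]
Since $0\leq F(n)\leq n\epsilon$, we have $F(0+)=0$. Under $\E_n$, the variable $U_x-\ln(np_x)$ has mean $0$ and variance $1/(np_x)$. So $D\to0$ in probability as $n\to\infty$, and $F(n)\to1$.

We now bound $F'$. The finiteness of $\E e^{nV}$ for all $n>0$ justifies differentiating under the expectation, and shows that $F'$ is continuous. Write $\chi=e^{-\theta n(\epsilon-D)}\ind\{D<\epsilon\}$. As $(\ln M)'(n)=\ln n$,
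\begin{equation}
\label{eq:Fprime}
F'(n)=\E_n\big[\theta(\epsilon-D)\chi\big]+\sum_xp_x\,\E_n\big[(U_x-\ln s_x)\,\phi_n(D)\big]\;.
\end{equation}
We have $\partial D/\partial U_x=R_x-p_x$, so $\phi_n(D)$ is a bounded Lipschitz function of $U_x$. Decreasing $U_x$ by $y>0$ changes $D$ to
\[
D_{x,y}=D+p_xy+\ln\big(1-R_x(1-e^{-y})\big)\leq D+p_xy-R_x(1-e^{-y})\;.
\]
Next, we claim that
\[
\phi_n(D)-\phi_n(D_{x,y})\leq\chi\cdot\big(e^{\theta n(D_{x,y}-D)}-1\big)\;.
\]
If $D\geq\epsilon$, the left side is non-positive and the right side is $0$. If $D<\epsilon$, use $\phi_n(z)\geq1-e^{-\theta n(\epsilon-z)}$, which holds with equality at $z=D$. Put $a_x=\theta nR_x$ and $b_x=\eta s_x$. Lemma~\ref{lemm:covariance}, applied to $U_x$ with the other coordinates held fixed, gives
\begin{equation}
\label{eq:Ix}
\E_n\big[(U_x-\ln s_x)\,\phi_n(D)\big]\leq\E_n[\chi I_x]\;,\qquad I_x\triangleq\int_0^\infty\Big(e^{-a_x(1-e^{-y})-b_xy}-e^{-s_xy}\Big)\frac{\mathrm{d}y}{y}\;.
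\end{equation}

To estimate $I_x$, drop the subscript $x$ and let $J$ be an auxiliary Poisson variable with mean $a$. Then $e^{-a(1-e^{-y})}=\E e^{-Jy}$. By (\ref{eq:frullani}) and Jensen's inequality,
\[
I=\E\ln\frac{s}{J+b}\leq\ln\frac{s}{a+b}+\ln\E\,\frac{a+b}{J+b}\;.
\]
Fubini's theorem applies here because $\E|\ln(J+b)|<\infty$. Furthermore,
\[
\E\,\frac{a+b}{J+b}=1-\frac{\E(J-a)}{a+b}+\E\,\frac{(J-a)^2}{(a+b)(J+b)}\leq1+\frac{a}{(a+b)b}\leq1+\frac1b\;.
\]
By the AM--GM inequality,
\[
\frac{s_x}{a_x+b_x}=\frac{p_x}{\theta R_x+\eta p_x}\leq\Big(\frac{p_x}{R_x}\Big)^\theta\;.
\]
Summing over $x$ and using the concavity of the logarithm,
\[
\sum_xp_xI_x\leq\theta D+\sum_xp_x\ln\Big(1+\frac{1}{\eta np_x}\Big)\leq\theta D+\ln\Big(1+\frac{q}{\eta n}\Big)\;.
\]
Substitute this and (\ref{eq:Ix}) into (\ref{eq:Fprime}). The terms $\theta D$ cancel, leaving $F'(n)\leq w(n)\,\E_n\chi$. Finally, $e^{\theta nD}\leq e^{nD}=T^ne^{-nV}$, and so
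\[
F'(n)\leq w(n)\,e^{-\theta n\epsilon}\,\frac{\E\big[T^n\,\ind\{D<\epsilon\}\big]}{M(n)}\;.
\]
Integrating over $n\in(0,\infty)$ proves the lemma.
\end{IEEEproof}

\subsection{The total mass of the cover}

\begin{lemm}
\label{lemm:mass}
There is an absolute constant $C_1$ such that $\Lambda_\epsilon(\calP)\leq C_1\,q^2(\ln q)\,K(\epsilon)$ for all $q\geq2$ and $\epsilon>0$.
\end{lemm}
\begin{IEEEproof}
We first extend (\ref{eq:Supper}) to real $n$. The function $\ln\E T^n$ is convex in $n$. The linear interpolation of $\ln M(n)=n\ln n-n$ between consecutive integers exceeds $\ln M(n)$ by at most $1/e$ on $[0,1]$, and by at most $1/8$ elsewhere. Hence
\begin{equation}
\label{eq:SupperReal}
S_n\leq e^{1/e}\,e^{n\lambda}K(\lambda)\;,\qquad n\geq0\;,\quad\lambda>0\;.
\end{equation}
Write $K=K(\epsilon)$. Take $\lambda=(1-1/q)\epsilon$, for which $K(\lambda)\leq\sqrt e\,K$ by (\ref{eq:uFacts}). This gives
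\begin{equation}
\label{eq:largeN}
e^{-\theta n\epsilon}S_n\leq3K\,e^{-n\epsilon/(2q)}\;,\qquad n\geq0\;.
\end{equation}
For $1\leq n\leq1/\epsilon$, take $\lambda=1/n$ instead. In this range $u(\epsilon)\leq u(1/n)$, so by (\ref{eq:uFacts}),
\[
\frac{K(1/n)}{K}=\Big(\frac{u(\epsilon)}{u(1/n)}\Big)^d\leq\frac{u(\epsilon)}{u(1/n)}\leq2\sqrt{n\epsilon}\;.
\]
Thus,
\begin{equation}
\label{eq:smallN}
S_n\leq8K\sqrt{n\epsilon}\;,\qquad1\leq n\leq1/\epsilon\;.
\end{equation}

The total mass is
\[
\Lambda_\epsilon(\calP)=\int_0^\infty\Big(\epsilon+\ln\Big(1+\frac{2q^2}{n}\Big)\Big)e^{-\theta n\epsilon}S_n\dd n\;.
\]
By (\ref{eq:largeN}), the term $\epsilon$ contributes at most $6qK$, and the logarithm contributes at most $3K(1+\ln(1+2q^2))$ over $n\leq1$. For $n\geq1$, bound the logarithm by $2q^2/n$. By (\ref{eq:smallN}), the range $1\leq n\leq1/\epsilon$, if not empty, contributes at most $32q^2K$. By (\ref{eq:largeN}), the range $n\geq1/\epsilon$ contributes at most
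\[
6q^2K\int_{1/(2q)}^\infty e^{-t}\,\frac{\mathrm{d}t}{t}\leq6q^2K\big(1+\ln(2q)\big)\;.
\]
Adding the four contributions gives the result.
\end{IEEEproof}

\subsection{Bounding $\DC(q,L)$}
We turn the fractional cover into a codebook by sampling at random and then repairing what is missed, as in Rogers' covering argument \cite{Rogers}. Since divergence has no triangle inequality, we need the following substitute.

\begin{lemm}
\label{lemm:net}
Let $0<\epsilon<\ln q$, and set
\[
\epsilon_0=\Big(1-\frac{1}{2q}\Big)\epsilon\;,\qquad\delta=\frac{\epsilon}{8q}\;,\qquad h=\frac{\sqrt\epsilon}{224\,q^2}\;.
\]
For $\bfr\in\calP$, define $\tilde\bfr\in\calP$ by $\tilde r_x=(1-\delta)r_x+\delta/q$. If $\bfp,\bfp'\in\calP$ satisfy $D(\bfp'\|\bfr)\leq\epsilon_0$ and $\|\sqrt{\bfp}-\sqrt{\bfp'}\|\leq h$, then $D(\bfp\|\tilde\bfr)\leq\epsilon$.
\end{lemm}
\begin{IEEEproof}
As $\delta<1/2$, we have $D(\bfp'\|\tilde\bfr)\leq\epsilon_0-\ln(1-\delta)\leq\epsilon-\epsilon/(4q)$. Let $\bfb=\sqrt{\tilde\bfr}$, and define on $[0,\infty)^q$ the function
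\[
f(\bfa)=\sum_x\Big(2a_x^2\ln\frac{a_x}{b_x}-a_x^2+b_x^2\Big)\;.
\]
Then $f(\sqrt{\bfp})=D(\bfp\|\tilde\bfr)$, and likewise for $\bfp'$. The partial derivatives satisfy
\[
\Big|\frac{\partial f}{\partial a_x}\Big|=4a_x\Big|\ln\frac{a_x}{b_x}\Big|\leq4\,|a_x-b_x|\max\Big(1,\frac{a_x}{b_x}\Big)\;.
\]
Divergence dominates squared Hellinger distance, so $\|\sqrt{\bfp'}-\bfb\|^2\leq D(\bfp'\|\tilde\bfr)\leq\epsilon$. Hence $\|\bfa-\bfb\|\leq2\sqrt\epsilon$ on the segment joining $\sqrt{\bfp'}$ to $\sqrt{\bfp}$. Since $b_x\geq\sqrt{\epsilon/8}/q$, we have $a_x/b_x\leq7q$ on this segment, and therefore $\|\nabla f\|\leq56q\sqrt\epsilon$. So $f$ changes along the segment by at most $56q\sqrt\epsilon\,h=\epsilon/(4q)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:main}]
Lemmas~\ref{lemm:hard} and~\ref{lemm:choiceOfn} give (\ref{eq:lower}), with the channel $\Whard_n$. If $\DC(q,L)\leq\epsilon$, then (\ref{eq:lower}) forces $(2L)^{-1/d}<u(\epsilon)$. This is the first inequality in (\ref{eq:main}). The second is part of Claim~\ref{cl:quantization}.

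We prove the third. If $\epsilon\geq\ln q$, the uniform vector alone covers $\calP$. Otherwise, take $\epsilon_0$ and $h\leq1$ from Lemma~\ref{lemm:net}. Let $\mathcal{N}$ be a maximal set of positive probability vectors whose square roots are pairwise at least $h$ apart. Every $\bfp\in\calP$ then has $\|\sqrt{\bfp}-\sqrt{\bfp'}\|\leq h$ for some $\bfp'\in\mathcal{N}$. The open balls of radius $h/2$ around these square roots are disjoint, and lie in a shell of thickness $h$ around the unit sphere of $\reals^q$. Comparing volumes, and using $\epsilon^{-1/2}\leq\sqrt2/u(\epsilon)$,
\[
|\mathcal{N}|\leq\frac{(1+h/2)^q-(1-h/2)^q}{(h/2)^q}\leq2q\Big(\frac3h\Big)^d\leq B\,K(\epsilon)\;,\qquad B\triangleq2q\,(1000q^2)^d\;.
\]

Let $\ell=\Lambda_{\epsilon_0}(\calP)$. Draw $\lceil\ell\ln B\rceil$ independent vectors from the probability measure $\Lambda_{\epsilon_0}/\ell$. Call $\bfp'\in\mathcal{N}$ \emph{missed} if no drawn $\bfr$ has $D(\bfp'\|\bfr)\leq\epsilon_0$. By Lemma~\ref{lemm:fractional}, each $\bfp'$ is missed with probability at most $(1-1/\ell)^{\ell\ln B}\leq1/B$. So some draw misses at most $K(\epsilon)$ points.

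Add the missed points to the drawn vectors, and replace each vector $\bfr$ in the resulting list by $\tilde\bfr$. By Lemma~\ref{lemm:net}, the new list covers $\calP$ with radius $\epsilon$. Thus,
\[
N(q,\epsilon)\leq\ell\ln B+1+K(\epsilon)\;.
\]
Here $\ln B=O(q\ln q)$. Also, $\ell\leq2C_1q^2(\ln q)K(\epsilon)$ by Lemma~\ref{lemm:mass}, because (\ref{eq:uFacts}) gives $K(\epsilon_0)\leq2K(\epsilon)$. As $K(\epsilon)\geq1$, the theorem follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{coro:uniform}]
Let $q$ be large. Put $\rho=(\ln L)/d$ and $\Psi(\rho)=\psi(e^{-\rho})$, and let
\[
\gamma=\frac{\ln\big(Cq^3(\ln q)^2\big)}{d}=O\Big(\frac{\ln q}{q}\Big)\;.
\]
By Theorem~\ref{theo:main}, $\DC(q,L)\geq\Psi(\rho+\gamma)$, and $\DC(q,L)\leq\Psi(\rho-\gamma)$ whenever $\rho>\gamma$. With $u=e^{-\rho}$,
\[
|(\ln\Psi)'(\rho)|=\frac{u^2}{(1-u)\psi(u)}\leq\frac{2}{1-u}\leq2\Big(1+\frac1\rho\Big)\;.
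\]
If $\rho\geq\gamma\ln q$, it follows that $\Psi(\rho\pm\gamma)/\Psi(\rho)=1+O(1/\ln q)$.

If $\rho<\gamma\ln q$, then $\Psi(\rho+\gamma)\geq-\ln(\rho+\gamma)-1\geq\ln q-O(\ln\ln q)$. On the other hand, $\DC(q,L)\leq\ln q$, and $L\geq2$ gives $\Psi(\rho)\leq\ln(1+d/\ln2)\leq\ln q+1$. So both $\DC(q,L)$ and $\Psi(\rho)$ are within $O(\ln\ln q)$ of $\ln q$.
\end{IEEEproof}

\section{The constant for a fixed input alphabet}
\label{sec:fixed}
In this section $q$ is fixed. In the coordinates $p_1,\ldots,p_d$, the Hessian of the negative entropy is the Fisher matrix, whose determinant is $1/(p_1\cdots p_q)$. Let $\Vol$ be the measure on $\calP$ with density $(p_1\cdots p_q)^{-1/2}$ in these coordinates. Its total mass is the Dirichlet integral $\Omega=\pi^{q/2}/\Gamma(q/2)$. The map $\bfp\mapsto\sqrt{\bfp}$ carries $\Vol$ to $2^d$ times surface area on the unit sphere.

We need two lemmas. The first uses the classical device of a randomly shifted quantizer \cite{Ziv}. The second handles the boundary of $\calP$.

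\begin{lemm}
\label{lemm:shift}
For every probability measure on $[0,1]^d$, there is a set of at most $L$ points of the cube to which the mean squared distance is at most $(c_d+o(1))L^{-2/d}$. The $o(1)$ term tends to $0$ as $L\to\infty$, and does not depend on the measure.
\end{lemm}
\begin{IEEEproof}
Fix $j$, and let $k$ be the largest integer with $(k+1)^dj\leq L$. Tile $\reals^d$ by cubes of side $1/k$, and place in each tile a scaled copy of an optimal $j$-point set. Shift the tiling by a uniform vector in $[0,1/k)^d$, and keep the points of those tiles which meet $[0,1]^d$. Almost surely, there are at most $(k+1)^d$ such tiles.

Any fixed point of the cube is uniformly located within its tile. So its expected squared distance to the kept points is at most $e_j/k^2=(1+o(1))j^{2/d}e_jL^{-2/d}$. Some shift does at least this well on average over the given measure. Projecting the points onto the cube does not increase distances. By (\ref{eq:zador}), $j^{2/d}e_j$ can be taken arbitrarily close to $c_d$.
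\end{IEEEproof}

\begin{lemm}
\label{lemm:remainder}
Let $\gamma>0$, and let $E\subseteq\calP$ be compact with $\Vol(E)\leq\gamma$. For all large $L$, there is a codebook of size at most $\sqrt\gamma\,L$ within divergence $A_q\gamma^{1/d}L^{-2/d}$ of every $\bfp\in E$. The constant $A_q$ depends only on $q$.
\end{lemm}
\begin{IEEEproof}
Take a maximal $h$-separated subset of $\{\sqrt{\bfp}:\bfp\in E\}$. By compactness, the $h$-neighborhood of this image in the sphere has area at most $2\gamma$ once $h$ is small. Packing caps of radius $h/2$ shows that the subset has at most $A'_q\gamma h^{-d}$ points, for a constant $A'_q$.

For each of its points $\bfb$, put $t_x=b_x^2+h^2$, and take the codeword $\bfr$ proportional to $(t_x)_x$. If $\|\sqrt{\bfp}-\bfb\|\leq h$, then $|p_x-t_x|\leq2h(b_x+h)$. Applying $\ln z\leq z-1$ twice,
\[
D(\bfp\|\bfr)\leq\sum_x\Big(p_x\ln\frac{p_x}{t_x}-p_x+t_x\Big)\leq\sum_x\frac{(p_x-t_x)^2}{t_x}\leq8qh^2\;.
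\]
Now choose $h^d=A'_q\sqrt\gamma/L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theo:fixed}]
Fix $\gamma\in(0,1)$. By Taylor's formula, each interior point of $\calP$ has a convex neighborhood and affine coordinates $\alpha$, given by the square root of the Fisher matrix at that point, with two properties. On the neighborhood:
\begin{enumerate}
\item $D(\bfp\|\bfr)$ lies between $1-\gamma$ and $1+\gamma$ times $\frac12\|\alpha(\bfp)-\alpha(\bfr)\|^2$.
\item The density of $\Vol$ in the coordinates $\alpha$ lies between $1-\gamma$ and $1+\gamma$.
\end{enumerate}
Cover a compact interior set of nearly full volume by finitely many such neighborhoods. Split their union into disjoint Jordan measurable pieces, each inside one neighborhood. Fill each piece from within by grid cubes of a common small side, in its own coordinates, and shrink the cubes slightly.

This yields disjoint compact sets $E_1,\ldots,E_m$ with $\Vol(\calP\setminus\bigcup_iE_i)\leq\gamma$. Each $E_i$ is a cube of side $s$ in coordinates $\alpha_i$. The $E_i$ have disjoint open neighborhoods $O_i$ on which both properties hold. In particular,
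\begin{equation}
\label{eq:cubes}
\frac{\Omega-\gamma}{1+\gamma}\leq ms^d\leq\frac{\Omega}{1-\gamma}\;.
\end{equation}

\emph{Upper bound.} Let $\mu$ be any probability measure on $\calP$. Give each $E_i$ a total of $\lfloor(1-\sqrt\gamma)L/m\rfloor$ codewords, chosen by Lemma~\ref{lemm:shift} for $\mu$ conditioned on $E_i$. Cover the closure of the rest of $\calP$ by Lemma~\ref{lemm:remainder}. This uses at most $L$ codewords, and gives
\[
L^{2/d}\,\loss(\mu,L)\leq\frac{(1+\gamma)(c_d+o(1))}{2}\left(\frac{ms^d}{1-\sqrt\gamma}\right)^{2/d}+A_q\gamma^{1/d}\;,
\]
uniformly in $\mu$. Take the supremum over $\mu$, then let $L\to\infty$, and then let $\gamma\to0$. By (\ref{eq:cubes}), $\limsup L^{2/d}\DC(q,L)\leq c_d\Omega^{2/d}/2=\kappa_q$.

\emph{Lower bound.} Take $\mu=\Vol/\Omega$, which is the Jeffreys prior. By Pinsker's inequality, there is $\beta>0$ such that $D(\bfp\|\bfr)\geq\beta$ whenever $\bfp\in E_i$ and $\bfr\notin O_i$. Fix a net of radius $\sqrt{2\beta}$ in each cube $\alpha_i(E_i)$, with at most $L_0$ points, where $L_0$ does not depend on $L$.

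Consider a codebook $\calC$ of size at most $L$, having $L_i$ points in $O_i$. For $\bfp\in E_i$, the value $\min_{\bfr\in\calC}D(\bfp\|\bfr)$ is at least $(1-\gamma)/2$ times the squared distance from $\alpha_i(\bfp)$ to the union of $\alpha_i(\calC\cap O_i)$ and the net. By (\ref{eq:zador}) and convexity,
\begin{align*}
\int\min_{\bfr\in\calC}D(\bfp\|\bfr)\dd\mu(\bfp)&\geq\frac{(1-\gamma)^2}{2\Omega}\sum_{i=1}^m\frac{c_d\,s^{d+2}}{(L_i+L_0)^{2/d}}\\
&\geq\frac{(1-\gamma)^2c_d}{2\Omega}\cdot\frac{(ms^d)^{1+2/d}}{(L+mL_0)^{2/d}}\;.
\end{align*}
Let $L\to\infty$ and then $\gamma\to0$. By Claim~\ref{cl:quantization} and (\ref{eq:cubes}), $\liminf L^{2/d}\DC(q,L)\geq\kappa_q$.
\end{IEEEproof}

\end{document}
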